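\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\mathrm{div}\,}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Uniqueness for Trudinger's equation]{On uniqueness and non-uniqueness \\ for Trudinger's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy--Dirichlet problem for $\partial_t(|u|^{p-2}u)=\Delta_pu$ with time-dependent boundary data. If $p\ge2$, non-negative data determine the weak solution in every bounded open set. On the other hand, for every $p\ne2$ and every dimension $N\ge p$, we construct a bounded domain and a continuous datum for which there are two bounded weak solutions. The proofs rely on a Picone-type inequality, oscillating sub- and super-solutions, and an exhaustion of a perforated domain.
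\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega\subseteq\R^N$ be a bounded open set, $T>0$, $p>1$, and $q>0$. We ask whether the problem
\begin{equation}\label{P}\tag{P}
\left\{\begin{alignedat}{2}
\partial_t(|u|^{q-1}u)-\Delta_pu&=0&&\quad\text{in }\Omega\times(0,T),\\
u&=g&&\quad\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)&=u_0&&\quad\text{in }\Omega
\end{alignedat}\right.
\end{equation}
can have more than one weak solution. Here $\Delta_pu=\Div(|\nabla u|^{p-2}\nabla u)$, and $g$ may depend on time.

If $q=1$ or $p=2$, one of the two operators is linear and uniqueness is classical. We are mainly interested in the homogeneous case $q=p-1$, introduced by Trudinger \cite{T}. For $p\ne2$ constants cannot be added to solutions, and the usual $L^1$ argument requires a time derivative that weak solutions are not known to have up to the boundary.

The known comparison principles therefore carry additional hypotheses. Bamberger \cite{Ba} and Alt and Luckhaus \cite{AL} require integrable time derivatives, which in practice means regular data. Otto \cite{O} removed this requirement by doubling the time variable, for boundary data independent of time. For non-negative solutions, Lindgren and Lindqvist \cite{LL} treated Trudinger's equation under a strict positivity assumption, as well as zero lateral data when $p\ge2$. B\"ogelein and Strunk \cite{BS} covered all $p$ and $q$, asking for a positive lower bound only on the lateral boundary; see also \cite{BDGLS}. To our knowledge, uniqueness has remained open for general time-dependent data that vanish somewhere, and also for those that change sign.

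Our starting point is the elliptic paper by Gambera and Guarnotta \cite{GG} on the two-parameter spectrum of the double-phase operator, where boundary regularity is not available either. In \cite[Lemma 3.8]{GG} the equation is tested with a quotient $v^q/u^{q-1}$, whose exponent differs from the growth $p$ of the operator. The result is controlled through the Picone-type inequality of Brasco and Franzina \cite{BF},
\begin{equation}\label{BFineq}
|\nabla u|^{p-2}\nabla u\cdot\nabla\Big(\frac{v^q}{u^{q-1}}\Big)\le|\nabla v|^q|\nabla u|^{p-q}.
\end{equation}
We take $q$ to be the exponent under the time derivative. We test the equation for $u$ with $(u^q-v^q)_+/(qu^{q-1})$ and the one for $v$ with $(u-v)_+$. The two parabolic terms then add up to the derivative of a convex function, and an inequality related to \eqref{BFineq} gives a sign to the elliptic terms.

The results are as follows. If $1\le q\le2p-1$, and in particular for Trudinger's equation with $p\ge2$, we obtain:
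\begin{itemize}
\item comparison between any weak sub-solution and any non-negative weak super-solution (Theorem \ref{comparison});
\item uniqueness for \eqref{P} whenever $g\ge0$ and $u_0\ge0$ (Theorem \ref{comparison}).
\end{itemize}
No lower bound, time regularity of $g$, or regularity of $\Omega$ is needed. Without the sign condition the answer is negative. If $q=p-1$, $p\neq2$, and $N\ge p$, we obtain:
\begin{itemize}
\item two bounded weak solutions to \eqref{P} in a suitable domain, with $u_0=0$ and a continuous datum $g\in L^\infty(0,T;W^{1,p}(\Omega))$ such that $g_t\in L^\infty(0,T;L^p(\Omega))$ (Theorem \ref{nonuniq}).
\end{itemize}
Hence Trudinger's equation has the uniqueness property in all bounded domains and all dimensions only when it is the heat equation. The cases we do not decide, including non-negative data for $1<p<2$, are listed in Remark \ref{open}.

The counterexample works like a ratchet. The difference of two solutions diffuses with a capacity $|u|^{p-2}$ and a conductivity $|\nabla u|^{p-2}$. If a common source makes these coefficients oscillate in time, the difference can be pumped towards its larger values. Infinitely many such stages, accumulating at the boundary, have finite total energy and produce a non-zero difference from a zero one. The source is then replaced by Dirichlet data on small holes, following the idea of Cioranescu and Murat \cite{CM}.

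\section{Preliminaries}

We write $s_+:=\max\{s,0\}$, $p':=p/(p-1)$, and
$$b(s):=|s|^{q-1}s,\qquad A(\xi):=|\xi|^{p-2}\xi.$$
The symbol $\iint$ denotes integration in space and time, and $c,C$ are positive constants that may change from line to line. We often use that a non-negative function in $W^{1,p}(\Omega)$ lying below a function of $W^{1,p}_0(\Omega)$ belongs to $W^{1,p}_0(\Omega)$.

Both $(A(\xi)-A(\zeta))\cdot(\xi-\zeta)$ and $|A(\xi)-A(\zeta)||\xi-\zeta|$ are comparable to $(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2$. Consequently,
\begin{equation}\label{mono}
(A(\xi)-A(\zeta))\cdot(\xi-\zeta-e)\ge-C(1+|\xi|+|\zeta|)^p|e|^{\min\{p,2\}}\quad\text{for all }\xi,\zeta,e\in\R^N.
\end{equation}
Indeed, the left-hand side is non-negative unless $|\xi-\zeta|\le C|e|$, and it is always at least $-|A(\xi)-A(\zeta)||e|$.

\begin{defi}\label{weak}
A function $u\in C([0,T];L^{q+1}(\Omega))\cap L^p(0,T;W^{1,p}(\Omega))$ is a weak sub-solution if
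$$\iint\big(-b(u)\varphi_t+A(\nabla u)\cdot\nabla\varphi\big)\le0\quad\text{for all }0\le\varphi\in C_c^\infty(\Omega\times(0,T)).$$
It is a weak super-solution if $-u$ is a weak sub-solution. Given $g\in L^p(0,T;W^{1,p}(\Omega))$, it is a weak solution to \eqref{P} if it is both, $u(0)=u_0$, and $u-g\in L^p(0,T;W^{1,p}_0(\Omega))$.
\end{defi}

By density, a weak sub-solution satisfies
\begin{equation}\label{integrated}
\int_\Omega\big(b(u(t))-b(u(t-\tau))\big)\varphi+\int_{t-\tau}^t\int_\Omega A(\nabla u)\cdot\nabla\varphi\le0
\end{equation}
for all $0<\tau\le t\le T$ and all non-negative $\varphi\in W^{1,p}_0(\Omega)\cap L^{q+1}(\Omega)$.

In the rest of this section $q=p-1$, and $O\subseteq\R^N$ is a bounded open set. The next chain rule is modeled on \cite[Lemma 1.5]{AL}.

\begin{lemma}\label{chain}
Let $u\in C([t_1,t_2];L^p(O))$ satisfy $\partial_tb(u)=\Div X$ in the sense of distributions, with $X\in L^{p'}$. Let $w$ be Lipschitz in $\overline O\times[t_1,t_2]$. Let $\Phi(x,s)$ be continuous, non-decreasing and uniformly Lipschitz in $s$, with $\Phi(x,0)=0$, and set
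$$B(x,t,s):=\int_{w(x,t)}^s\Phi(x,\sigma-w(x,t))\,b'(\sigma)\,d\sigma\ge0.$$
If $\varphi:=\Phi(x,u-w)\in L^p(t_1,t_2;W_0^{1,p}(O))$, then
\begin{equation}\label{chaineq}
\Big[\int_OB(x,t,u)\Big]_{t_1}^{t_2}+\iint X\cdot\nabla\varphi=-\iint w_t\int_w^u\Phi_s(x,\sigma-w)\,b'(\sigma)\,d\sigma.
\end{equation}
\end{lemma}
\begin{proof}
The right-hand side equals $\iint B_t(x,t,u)$. Moreover, $B$ is a convex function of $b(s)$, with derivative $\Phi(x,s-w)$. Omitting $x$, we thus have
$$B(t,u(t))-B(t-\tau,u(t-\tau))\le\varphi(t)\big(b(u(t))-b(u(t-\tau))\big)+\int_{t-\tau}^tB_t(\sigma,u(t-\tau))\,d\sigma.$$
We integrate over $O\times(t_1+\tau,t_2)$, use the equation as in \eqref{integrated}, divide by $\tau$, and let $\tau\to0$. The time averages of $X$ converge in $L^{p'}$, and $B_t$ is uniformly Lipschitz as a function of $b(s)$. This gives ``$\le$'' in \eqref{chaineq}. Using convexity at time $t-\tau$ instead of $t$ gives the opposite inequality.
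\end{proof}

Existence for regular data is well known \cite{AL}. We include a short proof that covers all $p>1$.

\begin{prop}\label{existence}
Let $w$ and $w_t$ be Lipschitz in $\overline O\times[0,T]$, with $w(\cdot,0)=0$. Then \eqref{P}, posed in $O$ with $g=w$ and $u_0=0$, has a weak solution.
\end{prop}
\begin{proof}
Let $\tau:=T/n$, $w^j:=w(j\tau)$, $d^j:=(w^j-w^{j-1})/\tau$, and $u^0:=0$. Minimizing a strictly convex functional yields $u^j\in w^j+W_0^{1,p}(O)$ such that
$$b(u^j)-b(u^{j-1})=\tau\Delta_pu^j.$$
Test with $(u^j-u^{j-1})/\tau-d^j$, sum over $j\le i$, and sum by parts the terms $(b(u^j)-b(u^{j-1}))d^j$. Since $|d^j|+|\nabla d^j|\le C$ and $|d^{j+1}-d^j|\le C\tau$, we get
$$\frac c\tau\sum_{j\le i}\|\Xi(u^j)-\Xi(u^{j-1})\|_2^2+\frac1p\|\nabla u^i\|_p^p\le C\max_j\|u^j\|_{W^{1,p}}^{p-1},\qquad\Xi(s):=|s|^{\frac p2-1}s.$$
By Poincar\'e's inequality, both sides are bounded independently of $\tau$ and $i$.

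Let $u_\tau:=u^j$ on $((j-1)\tau,j\tau]$. These functions take values in a compact subset of $L^p(O)$, and $\|\Xi(u_\tau(t))-\Xi(u_\tau(t'))\|_2\le C(|t-t'|+\tau)^{1/2}$. Along a sub-sequence, $u_\tau(t)\to u(t)$ in $L^p(O)$ uniformly in $t$, and $A(\nabla u_\tau)\rightharpoonup X$ in $L^{p'}$. The limit lies in $C([0,T];L^p(O))$, attains the data, and satisfies $\partial_tb(u)=\Div X$.

Let $0\le\eta\in C_c^\infty(O)$. Testing with $\eta u^j$ and using convexity gives
\begin{equation}\label{minty}
\frac1{p'}\int_O\eta|u_\tau(T)|^p+\iint A(\nabla u_\tau)\cdot\nabla(\eta u_\tau)\le0.
\end{equation}
By Lemma \ref{chain}, with $w=0$ and $\Phi=\eta s$, equality holds in \eqref{minty} when $u$ and $X$ replace $u_\tau$ and $A(\nabla u_\tau)$. Thus $\limsup\iint\eta A(\nabla u_\tau)\cdot\nabla u_\tau\le\iint\eta X\cdot\nabla u$, and Minty's argument yields $X=A(\nabla u)$.
\end{proof}

Finally, we recall the interior estimate of B\"ogelein, Duzaar, and Liao \cite[Theorem 1.1]{BDL}.

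\begin{prop}\label{holder}
Let $p>1$. Bounded weak solutions of Trudinger's equation in $O\times(0,T)$, of any sign, are locally H\"older continuous. On a compact subset, their modulus of continuity depends only on $N$, $p$, $\|u\|_\infty$, and the distance of that subset from the parabolic boundary.
\end{prop}

\section{Uniqueness and non-uniqueness results}

\begin{lemma}\label{picone}
Let $1\le q\le2p-1$, $r\in[0,1]$, and $a(r):=(1+(q-1)r^q)/q$. Then
$$A(\xi)\cdot\big(a(r)\xi-r^{q-1}\zeta\big)\ge A(\zeta)\cdot(\xi-\zeta)\quad\text{for all }\xi,\zeta\in\R^N.$$
\end{lemma}
\begin{proof}
The case $\xi=0$ is obvious, so we may assume $|\xi|=1$. Set $\sigma:=|\zeta|$. By the Cauchy--Schwarz inequality it suffices to show that
$$a(r)-r^{q-1}\sigma\ge\sigma^{p-1}(1-\sigma).$$
The left-hand side is smallest at $r=\min\{\sigma,1\}$. If $\sigma\ge1$, its minimum is $1-\sigma\ge\sigma^{p-1}(1-\sigma)$. If $\sigma<1$, its minimum is $(1-\sigma^q)/q$; this is the computation behind \eqref{BFineq}. Write $\sigma=e^{-2\lambda}$, the case $\sigma=0$ being trivial. Since $\sinh(q\lambda)\ge q\sinh\lambda$, we get
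$$\frac{1-\sigma^q}q\ge\sigma^{\frac{q-1}2}(1-\sigma)\ge\sigma^{p-1}(1-\sigma).\qedhere$$
\end{proof}

\begin{thm}\label{comparison}
Suppose $1\le q\le2p-1$. Let $u$ be a weak sub-solution and $v\ge0$ a weak super-solution such that
$$(u-v)_+\in L^p(0,T;W_0^{1,p}(\Omega))\quad\text{and}\quad u(0)\le v(0).$$
Then $u\le v$ a.e. In particular, if $g\ge0$ and $u_0\ge0$, then \eqref{P} has at most one weak solution.
\end{thm}
\begin{proof}
For real numbers $u>v\ge0$ define
$$E:=\int_v^u(s^q-v^q)\,ds,\qquad\phi_1:=\frac{u^q-v^q}{qu^{q-1}},\qquad\phi_2:=u-v.$$
Set $E=\phi_1=\phi_2=0$ when $u\le v$. Notice that $0\le\phi_1\le\phi_2$, and that $E>0$ exactly when $u>v$.

\underline{Claim}: $E$ is a convex $C^1$ function of $(U,V):=(b(u),b(v))$ in the half-plane $\{V\ge0\}$, with gradient $(\phi_1,-\phi_2)$.\\
The formula for the gradient follows by differentiation, and $\phi_1,\phi_2$ are continuous. For $U>V>0$, with $r:=v/u$, the Hessian is
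$$\frac1{qu^{q-1}}\begin{pmatrix}a(r)&-1\\-1&r^{1-q}\end{pmatrix}.$$
It is positive semi-definite, since $a(r)\ge r^{q-1}$ by Young's inequality. As $E$ vanishes for $U\le V$ and is $C^1$, the claim follows.

We now evaluate $E,\phi_1,\phi_2$ at the given functions. Since $\phi_1$ is a Lipschitz function of $(u,v)$, both $\phi_1$ and $\phi_2$ belong to $L^p(0,T;W_0^{1,p}(\Omega))\cap L^\infty(0,T;L^{q+1}(\Omega))$. Their gradients vanish a.e.\ on $\{u\le v\}$, while $\nabla\phi_1=a(r)\nabla u-r^{q-1}\nabla v$ on $\{u>v\}$. Hence Lemma \ref{picone} gives
\begin{equation}\label{sign}
A(\nabla u)\cdot\nabla\phi_1-A(\nabla v)\cdot\nabla\phi_2\ge0\quad\text{a.e.}
\end{equation}
By the Claim and \eqref{integrated}, for a.e.\ $t\in(\tau,T)$,
\begin{align*}
\int_\Omega\big(E(t)-E(t-\tau)\big)&\le\int_\Omega\phi_1(t)\big(U(t)-U(t-\tau)\big)-\int_\Omega\phi_2(t)\big(V(t)-V(t-\tau)\big)\\
&\le-\int_{t-\tau}^t\int_\Omega\big(A(\nabla u(s))\cdot\nabla\phi_1(t)-A(\nabla v(s))\cdot\nabla\phi_2(t)\big)\,dx\,ds.
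\end{align*}
Divide by $\tau$, integrate over $t\in(\tau,t_0)$, and let $\tau\to0$. The function $t\mapsto\int_\Omega E(t)$ is continuous, and the time averages of the fluxes converge in $L^{p'}$. Using \eqref{sign}, we obtain $\int_\Omega E(t_0)\le\int_\Omega E(0)=0$ for all $t_0\in(0,T]$. Thus $u\le v$.

Finally, let $u$ solve \eqref{P} with non-negative data. Then $(-u)_+\le|u-g|$, so comparing $-u$ with $0$ yields $u\ge0$. Any two solutions can therefore be compared in both directions.
\end{proof}

From now on $q=p-1$ and $p\ne2$. We fix
$$\alpha\in\Big(1-\frac1p,1\Big),\qquad\gamma:=(1-\alpha)(p-1)>0.$$
For functions $z(y,t)$ of one space variable we write $Pz:=\partial_tb(z)-\partial_yb(z_y)$. The next lemma provides two barriers that both vanish at $y=0$ but are ordered in the wrong way.

\begin{lemma}\label{pump}
There exist $z^\pm\in C^1((0,\infty)\times\R)$, with $b(z^\pm_y)\in C^1$, that are periodic in $t$ on $[1,2]\times\R$ with a common period and satisfy
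$$z^\pm(2y,2^pt)=2^\alpha z^\pm(y,t),\qquad z^+>z^->0,\qquad Pz^+<Pz^-.$$
\end{lemma}
\begin{proof}
Let $I:=[\frac54,\frac74]$. A bar denotes the mean with respect to $\theta\in\R/\mathbb Z$.

\underline{Claim 1}: there is a positive function $v(y,\theta)$ on $[1,2]\times\R/\mathbb Z$, of class $C^2$ and with $b(v_y)\in C^1$, having the following properties, where $s:=v_y/v$.
\begin{itemize}
\item $v=y^\alpha$ near $y=1$ and $y=2$, and $v$ is independent of $\theta$ outside a compact subset of the interior of $I$.
\item On $I$, $v$ is smooth and $s>0$. If $p>2$, then $s>0$ everywhere.
\item Setting $\beta:=(p-2)\overline{s^{p-1}}/\overline{s^{p-2}}$ on $I$ and $\beta:=(p-2)s$ outside $I$, one has
\begin{equation}\label{gain}
\int_1^2\beta\,dy>\alpha(p-1)\log2.
\end{equation}
\end{itemize}
Take a smooth, positive, non-constant $h(\theta)$ with $\overline h=1$, and put $R:=\overline{h^{p-1}}/\overline{h^{p-2}}$. Chebyshev's integral inequality gives $(p-2)(R-1)>0$. Take also $\Lambda>0$ and a function $S(y)$ such that $b(S)$ is smooth, $S=\alpha/y$ near the endpoints, $S=\Lambda$ on $I$, and $\int_1^2S=\alpha\log2$. We can arrange that
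\begin{equation}\label{choice}
(p-2)(R-1)\Lambda>4\alpha\log2.
\end{equation}
If $p>2$, we choose $\Lambda=\alpha\log2$, $S>0$, and $h$ so concentrated that $R\ge\|h\|_{p-1}$ is large. If $p<2$, we choose $\Lambda$ large and let $S$ be negative somewhere outside $I$; then $S\in C^1$ because $b^{-1}\in C^1$.

Let $\hat h$ be a periodic primitive of $h-1$. Let $0\le\chi\le1$ be smooth, compactly supported in the interior of $I$, and equal to $1$ on an interval $I'$ of length $\frac14$. Define
$$v(y,\theta):=\exp\Big(\int_1^yS+\frac\Lambda\nu\chi(y)\hat h(\nu y-\theta)\Big).$$
On $I$ we have $s=\Lambda(1-\chi+\chi h+\chi'\hat h/\nu)$, which is positive for large $\nu$. Chebyshev's inequality gives $\beta\ge(p-2)\overline s$ everywhere, and $\beta-(p-2)\overline s=(p-2)(R-1)\Lambda$ on $I'$. Since $\int_1^2\overline s=\alpha\log2$, \eqref{choice} implies \eqref{gain}.

Set $V:=v^{p-1}$ and $F(V,\xi):=(p-1)^{1-p}V^{2-p}b(\xi)$. Thus $b(z_y)=F(b(z),\partial_yb(z))$ for every positive $z\in C^1$.

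\underline{Claim 2}: for small $\lambda>0$ there is a positive $m\in C^1([1,2])$, tending to $0$ in $C^1$ as $\lambda\to0$, such that $m(2)=2^{\alpha(p-1)}m(1)$ and
\begin{equation}\label{averaged}
\overline{F(V+m,V_y+m')}-\overline{F(V,V_y)}=-\lambda y^{-\gamma}.
\end{equation}
For small $(m,\lambda)$, equation \eqref{averaged} can be written as $m'=\Theta(y,m,\lambda)$, where $\Theta,\Theta_m,\Theta_\lambda$ are continuous and $\Theta(y,0,0)=0$. On $I$ this follows from the implicit function theorem, which also shows that $\Theta$ is smooth there, because
$$F_\xi(V,V_y)=s^{p-2},\qquad F_V(V,V_y)=-(p-2)s^{p-1}.$$
Outside $I$ we have explicitly
$$\Theta=(p-1)(V+m)^{\frac{p-2}{p-1}}\,b^{-1}\big(b(v_y)-\lambda y^{-\gamma}\big)-V_y,$$
and $b^{-1}$ is $C^1$ at the points involved. At $(m,\lambda)=(0,0)$ we find $\Theta_m=\beta$ and $\Theta_\lambda\le0$, with $\Theta_\lambda<0$ on $I$.

Consider $m(2)-2^{\alpha(p-1)}m(1)$ as a function of $(m(1),\lambda)$. At the origin, its derivative in $m(1)$ is $\exp(\int_1^2\beta)-2^{\alpha(p-1)}$, which is positive by \eqref{gain}, while its derivative in $\lambda$ is negative. The implicit function theorem gives the required solution, with $m(1),m(2)>0$. Since $F$ is increasing in $\xi$, \eqref{averaged} forces $m'<0$ at any zero of $m$. As $m(2)>0$, there are no zeros.

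Fix $\lambda$ so small that $V_y+m'>0$ on $I$, and set
$$J:=F(V+m,V_y+m')-F(V,V_y),\qquad m_1(y,\theta):=\int_0^\theta\partial_y(J-\overline J)(y,\theta')\,d\theta'.$$
Then $\overline J=-\lambda y^{-\gamma}$, and $m_1$ is smooth, periodic in $\theta$, and supported in the interior of $I$. For $\omega$ large, define $z^\pm$ on $[1,2]\times\R$ by
$$b(z^-)=V(y,\omega t),\qquad b(z^+)=V(y,\omega t)+m(y)+\omega^{-1}m_1(y,\omega t).$$
Clearly $z^+>z^->0$. Moreover, uniformly in $(y,t)$,
$$Pz^+-Pz^-=\partial_\theta m_1-\partial_yJ+O(\omega^{-1})=-\lambda\gamma y^{-1-\gamma}+O(\omega^{-1})<0.$$
Near $y=1$ and $y=2$, the functions $z^\pm$ are independent of $t$, with $z^-=y^\alpha$ and $b(z^+_y)=(\alpha^{p-1}-\lambda)y^{-\gamma}$. Also $z^\pm(2)=2^\alpha z^\pm(1)$. Hence the extensions by scaling have the stated regularity.
\end{proof}

Periodicity and scaling give
\begin{equation}\label{zbounds}
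z^-\ge cy^\alpha,\qquad z^+-z^-\ge cy^\alpha,\qquad z^\pm+y|z^\pm_y|+y^p|z^\pm_t|\le Cy^\alpha.
\end{equation}

We now construct the domain. Assume $N\ge p$, write $y:=x_1$, and set
$$\ell_k:=2^{-k},\qquad D_k:=(\ell_k,2\ell_k)\times(0,1)^{N-1}\quad(k\ge1).$$
Choose a smooth time-periodic $\Gamma$ on $[1,2]\times\R$ such that $b(\Gamma)$ is uniformly close to $(Pz^++Pz^-)/2$. Then choose $L$ so large that both functions $b(\Gamma-z^\pm/L)$ lie strictly between $Pz^+$ and $Pz^-$. On $D_k\times\R$ put
$$G:=L\ell_k^\alpha\,\Gamma(y/\ell_k,t/\ell_k^p),\qquad\mu_k:=L^{1-p}\ell_k^{-p}.$$
By scaling, with constants independent of $k$,
\begin{equation}\label{strict}
\pm\big(\mu_kb(G-z^\pm)-Pz^\pm\big)\ge cy^{-1-\gamma},\qquad|G|+y|\nabla G|+y^p|G_t|\le Cy^\alpha.
\end{equation}

Divide $D_k$ into cubes of side $\eps_k$, where $\ell_k/\eps_k$ is an integer to be chosen. In a cube $Q$ with center $x_Q$, let $\psi:=0$ outside the ball $B_Q:=B(x_Q,\eps_k/4)$, and
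$$\psi(x):=\min\Big\{1,\int_{|x-x_Q|}^{\eps_k/4}\Big(\frac{\mu_k\eps_k^N}{|\mathbb S^{N-1}|r^{N-1}}\Big)^{\frac1{p-1}}dr\Big\}\quad\text{in }B_Q.$$
Since $N\ge p$, the integral diverges at $x_Q$. So $\{\psi=1\}\cap Q$ is a closed ball, which we call a hole. Polar coordinates give
\begin{equation}\label{psi}
\int_{D_k}|\nabla\psi|^p=\mu_k|D_k|,\qquad\int_{D_k}|\nabla\psi|^{p-1}\le\eps_k\mu_k|D_k|.
\end{equation}
The corrected barriers
$$Z^\pm:=z^\pm+(G-z^\pm)\psi$$
coincide with $G$ on the holes. Let $\kappa:=p+p'$ and $\delta:=c_0y^\kappa$, where $c_0>0$ is so small that $2\delta\le z^-$ and $4\delta<z^+-z^-$ for $0<y\le1$. Finally, set
$$\rho^\pm:=\sup_{|\lambda|\le1}\Big|Z^\pm_t\,\frac{b(Z^\pm+\lambda\delta)-b(Z^\pm)}\delta-\lambda\,\partial_tb(z^\pm)\Big|.$$

\begin{lemma}\label{holes}
If $\eps_k$ is small enough, then for all $t$ and both signs:
\begin{itemize}
\item[(i)] $\|\psi\|_{L^p(D_k)}\le\ell_k^{\kappa+1}$;
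\item[(ii)] $\int_{D_k}\rho^\pm\le C\ell_k$, with $C$ independent of $k$;
\item[(iii)] every $\varphi\in W^{1,p}(D_k)$ that vanishes on the holes and satisfies $|\varphi|\le1$ fulfills
$$\Big|\int_{D_k}\big(A(\nabla Z^\pm)-A(\nabla z^\pm)\big)\cdot\nabla\varphi+\mu_kb(G-z^\pm)\varphi\Big|\le\ell_k^{\kappa+1}\big(1+\|\nabla\varphi\|_{L^p(D_k)}\big).$$
\end{itemize}
\end{lemma}
\begin{proof}
We fix $k$, let $\eps_k\to0$, drop the signs, and write $H:=G-z$. All estimates are uniform in $t$, by periodicity.

\textbf{(i)} Poincar\'e's inequality in each $B_Q$ gives $\|\psi\|_p\le C\eps_k\|\nabla\psi\|_p$, which tends to $0$ by \eqref{psi}. Using \eqref{psi} again, $\psi$ and $\nabla\psi$ tend to $0$ in measure.

\textbf{(ii)} On $D_k$, $\rho$ is a bounded and uniformly continuous function of $(y,t,\psi)$. For $\psi=0$, Taylor's formula and \eqref{zbounds} give $\rho\le Cy^{\alpha-p}\delta y^{\alpha(p-3)}\le C$, with $C$ independent of $k$, because $\kappa\ge p+1$. The conclusion follows from $\psi\to0$ in measure.

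\textbf{(iii)} Let $Y:=A(\nabla Z)-A(\nabla z)-b(H)A(\nabla\psi)$. Recall that $\nabla Z=(\nabla z+\psi\nabla H)+H\nabla\psi$, where the first term is bounded. Hence for every $\sigma>0$ we have $|Y|\le\sigma|\nabla\psi|^{p-1}+C_\sigma$. In addition, $|Y|\le\sigma$ wherever $\psi+|\nabla\psi|$ is small enough, and the measure of the remaining set tends to $0$. By \eqref{psi}, it follows that $Y\to0$ in $L^{p'}(D_k)$.

Since $\varphi$ vanishes on the holes, polar coordinates yield
$$\int_QA(\nabla\psi)\cdot\nabla\varphi=-\frac{\mu_k\eps_k^N}{|\partial B_Q|}\int_{\partial B_Q}\varphi=-\mu_k\int_Q\varphi+O\Big(\mu_k\eps_k\int_Q|\nabla\varphi|\Big).$$
The last step uses the trace and Poincar\'e inequalities in $Q$. Multiply by $b(H(x_Q,t))$ and sum over the cubes. Since $b(H)$ is uniformly continuous, replacing these constants by $b(H)$ produces an error $o(1)(1+\|\nabla\varphi\|_p)$, again by \eqref{psi}.
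\end{proof}

\begin{thm}\label{nonuniq}
Let $1<p\le N$, $p\ne2$, $q=p-1$, and $T>0$. There exist a domain $\Omega\subseteq(0,1)^N$ and a function
$$g\in C(\overline\Omega\times[0,T])\cap L^\infty(0,T;W^{1,p}(\Omega)),\qquad g_t\in L^\infty(0,T;L^p(\Omega)),\qquad g(\cdot,0)=0,$$
such that \eqref{P} with $u_0=0$ has two distinct bounded weak solutions.
\end{thm}
\begin{proof}
Fix $\eps_k$ as in Lemma \ref{holes}, and let $\Omega$ be the cube $(0,1)^N$ with all the holes removed. The holes are disjoint and accumulate only at $\{y=0\}$, so $\Omega$ is open and connected.

Take a smooth $\vartheta:\R\to[0,1]$ with $\vartheta=0$ for $t\le T/3$ and $\vartheta=1$ for $t\ge2T/3$. Set $g:=\vartheta(t)G\psi$ and $\Omega_n:=\Omega\cap\{y>\ell_n\}$. In $\Omega_n$ consider the data
$$g_n^-:=g,\qquad g_n^+:=g+C_0\,\vartheta(t)\,\ell_n^\alpha\Big(2-\frac y{\ell_n}\Big)_+(1-\psi),$$
where $C_0$ is such that $z^+\le C_0y^\alpha$.

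Let $w$ be any of $g$, $g_n^\pm$, $Z^\pm$. By \eqref{zbounds}--\eqref{psi},
$$|w|\le Cy^\alpha,\qquad\int_{D_k}|\nabla w|^p\le C\ell_k^{1-(1-\alpha)p}.$$
The last quantities are summable in $k$, by the choice of $\alpha$. Moreover, Lemma \ref{holes}(i) gives $\|g_t\|_{L^p(D_k)}\le C\ell_k^{\kappa+1-p}$. Hence $g$ has the stated properties. In the rest of the proof, constants do not depend on $n$.

Proposition \ref{existence} provides weak solutions $u_n^\pm$ in $\Omega_n\times(0,2T)$, with boundary data $g_n^\pm$ and zero initial datum.

\underline{Claim 1}: $|u_n^\pm|\le Cy^\alpha$, $\iint|\nabla u_n^\pm|^p\le C$, and $u_n^\pm=0$ for $t\le T/3$.\\
We drop the signs. Let $w:=Cy^\alpha\ge|g_n|$, which satisfies $-\Delta_pw\ge0$, and let $\Phi:=s_+$. Then
$$\iint A(\nabla u_n)\cdot\nabla(u_n-w)_+\ge\iint A(\nabla w)\cdot\nabla(u_n-w)_+\ge0,$$
so \eqref{chaineq} yields $u_n\le w$. The same argument applies to $-u_n$. Next, \eqref{chaineq} with $w=g_n$ and $\Phi=s$ gives
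$$\iint A(\nabla u_n)\cdot\nabla(u_n-g_n)\le C\iint|\partial_tg_n|\le C,$$
whence the gradient bound. On $[0,T/3]$, where $g_n=0$, the same identity gives $u_n=0$.

\underline{Claim 2}: along a sub-sequence, $u_n^\pm$ converge locally uniformly in $\Omega\times[0,T]$ to weak solutions $u^\pm$ of \eqref{P}.\\
Convergence follows from Claim 1 and Proposition \ref{holder}. Each limit $u$ is bounded and continuous, so $u\in C([0,T];L^p(\Omega))$ and $u(0)=0$. The functions $u_n-g_n$, extended by zero, are bounded in $L^p(0,T;W_0^{1,p}(\Omega))$ and converge pointwise to $u-g$. Thus $u-g$ belongs to this space. If $X$ is a weak limit of $A(\nabla u_n)$, then $\partial_tb(u)=\Div X$. By Lemma \ref{chain}, $u_n$ satisfies \eqref{minty} for each $0\le\eta\in C_c^\infty(\Omega)$ and all large $n$. Hence $X=A(\nabla u)$, as in Proposition \ref{existence}.

Let $D':=(0,\frac12)\times(\frac14,\frac34)^{N-1}$ and $\Sigma:=(\Omega\cap D')\times(2T/3,T)$.

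\underline{Claim 3}: one has
\begin{equation}\label{finite}
\iint_{\Sigma\cap\{u^->Z^-+\delta\}}y^{-1-\gamma}+\iint_{\Sigma\cap\{u^+<Z^+-\delta\}}y^{-1-\gamma}<\infty.
\end{equation}
Let $(u,z,Z,\rho)$ denote either $(u_n^-,z^-,Z^-,\rho^-)$ or $(-u_n^+,-z^+,-Z^+,\rho^+)$. We work in $\Omega_n\times(2T/3,T)$. Choose $\eta\in C_c^\infty((-1,1)\times(0,1)^{N-1})$ with $0\le\eta\le1$ and $\eta=1$ in $D'$, and set
$$\lambda:=\min\Big\{1,\frac{(u-Z)_+}\delta\Big\},\qquad\varphi:=\eta\lambda.$$
The boundary datum of $u$ equals $Z$ on the holes and does not exceed $Z$ on $\{y=\ell_n\}$. On the rest of $\partial\Omega_n$, $\eta$ vanishes. Therefore $\varphi\in L^p(2T/3,T;W_0^{1,p}(\Omega_n))$.

Apply Lemma \ref{chain} with $w=Z$ and $\Phi=\eta\min\{1,s_+/\delta\}$. Here $0\le B\le|b(u)-b(Z)|\le C$, and the right-hand side of \eqref{chaineq} equals
$$-\iint\eta Z_t\,\frac{b(Z+\lambda\delta)-b(Z)}\delta.$$
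Using Lemma \ref{holes}(ii), we obtain
\begin{equation}\label{one}
\iint\partial_tb(z)\varphi+A(\nabla u)\cdot\nabla\varphi\le C+\iint\rho\le C.
\end{equation}

Put $M:=1+|\nabla u|+|\nabla Z|$, so that $\iint M^p\le C$. We have
$$\nabla\varphi=\lambda\nabla\eta+\frac\eta\delta\,\mathbf 1_{\{0<\lambda<1\}}\big(\nabla u-\nabla Z-\lambda\nabla\delta\big).$$
In particular $|\nabla\varphi|\le Cy^{-\kappa}M$. Extend $\varphi$ by zero into the holes. Summing Lemma \ref{holes}(iii) over $k\le n$, integrating by parts the term containing $A(\nabla z)$, and using \eqref{strict}, we get
\begin{equation}\label{two}
\iint\partial_tb(z)\varphi+A(\nabla Z)\cdot\nabla\varphi\ge c\iint y^{-1-\gamma}\varphi-C\sum_{k\ge1}\ell_k.
\end{equation}
Finally, $(\kappa-1)\min\{p,2\}\ge\kappa$ implies $|\nabla\delta|^{\min\{p,2\}}\le C\delta$. Thus \eqref{mono}, with $e=\lambda\nabla\delta$, gives
\begin{equation}\label{three}
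\big(A(\nabla u)-A(\nabla Z)\big)\cdot\nabla\varphi\ge-CM^p.
\end{equation}
Subtracting \eqref{two} from \eqref{one} and using \eqref{three}, we arrive at $\iint y^{-1-\gamma}\varphi\le C$. At each point of the corresponding set in \eqref{finite}, $\varphi=1$ for all large $n$. Fatou's lemma proves the claim.

Suppose now that $u^+=u^-$. Wherever $\psi\le\frac12$, we have
$$Z^+-Z^-=(z^+-z^-)(1-\psi)>2\delta.$$
Hence the two sets in \eqref{finite} cover $\Sigma\cap\{\psi\le\frac12\}$. By Lemma \ref{holes}(i), $|D'\cap D_k\cap\{\psi\le\frac12\}|\ge c\ell_k$ for all large $k$. The left-hand side of \eqref{finite} is then at least a positive multiple of a tail of $\sum_k\ell_k^{-\gamma}$, which diverges. This contradiction shows that $u^+\ne u^-$.
\end{proof}

\begin{rmk}
Inequality \eqref{sign} is pointwise, so it can be multiplied by a weight and summed over different exponents. Let $1<\tilde p\le p$, $1\le q\le2\tilde p-1$, and $0\le\tilde a\in L^\infty(\Omega\times(0,T))$. The proof of Theorem \ref{comparison} then applies unchanged to the double-phase equation
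$$\partial_tb(u)=\Div\big(\tilde a(x,t)|\nabla u|^{p-2}\nabla u+|\nabla u|^{\tilde p-2}\nabla u\big),$$
for solutions in the class of Definition \ref{weak}. No regularity of $\tilde a$ in time is required.
\end{rmk}

\begin{rmk}\label{open}
For $p>2$, Theorem \ref{comparison} shows that the datum in Theorem \ref{nonuniq} must change sign. Two questions on Trudinger's equation are not answered here. The first is uniqueness for non-negative data when $1<p<2$; in that range $\phi_1$ is not a Lipschitz function of $(u,v)$. The second is uniqueness for sign-changing data when $\Omega$ is smooth or $p>N$, since our construction needs infinitely many holes of small $p$-capacity.
\end{rmk}

\end{document}
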